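\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ql}{\overline{\Q}_\ell}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\sw}{\mathrm{sw}}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
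\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of level optimization over totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fujiwara's theorem on the optimal level of a mod
$\ell$ Hilbert modular form at a place not dividing $\ell\geq 3$. Totally real
fields of odd and of even degree are treated together. Arithmetic models are
used only for the Mazur principle, where we need only their regularity and the
set of components of the special fiber.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the smallest level at which a given mod $\ell$ Galois
representation arises from a Hilbert modular form. For elliptic modular forms,
Serre predicted that this level is the Artin conductor, and the prediction was
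confirmed through the work of Mazur, Ribet \cite{Ri}, Carayol \cite{Ca3},
Diamond and others. As in Fujiwara's paper \cite{Fu}, we consider a totally real
field $F$ of degree $g>1$.

Fix a prime $\ell$ and an isomorphism $\C\simeq\Ql$. An infinity type $(k,w)$
consists of an integer $w$ and of integers $k_\iota\geq 2$ with
$k_\iota\equiv w \bmod 2$, one for each real place $\iota$. A cuspidal
representation $\pi$ of $\GL_2(\A_F)$ of this type has an $\ell$-adic
representation $\rho_\pi$ of the absolute Galois group $G_F$ attached to it.
Write $\chi$ for the $\ell$-adic cyclotomic character. We shall prove the main
theorem of \cite{Fu}.

\begin{thm}[Theorem A]\label{thmA}
Let $\bar\rho:G_F\to\GL_2(\overline{\F}_\ell)$ be continuous and irreducible,
and let $v\nmid\ell$ be a finite place. Suppose that:
\begin{itemize}
\item[A-1)] $\ell\geq3$, and if $[F(\zeta_\ell):F]=2$ then $\bar\rho$ remains
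irreducible over $F(\zeta_\ell)$;
\item[A-2)] $\bar\rho$ is the reduction of $\rho_\pi$, where $\pi$ is cuspidal
of infinity type $(k,w)$ and has a non-zero vector fixed by a compact open
subgroup $K=\prod_uK_u$ of $\GL_2(\A_F^\infty)$;
\item[A-3)] $\bar\rho$ is ramified at $v$, or $q_v\not\equiv1 \bmod \ell$.
\end{itemize}
Then some cuspidal $\pi'$ of infinity type $(k,w)$ has the following properties.
\begin{enumerate}
\item $\rho_{\pi'}$ reduces to $\bar\rho$, and $\pi'$ has a non-zero vector
fixed by $K^v=\prod_{u\neq v}K_u$.
\item $\cond\pi'_v$ equals the Artin conductor of $\bar\rho$ at $v$.
\item $\chi^{w+1}\det\rho_{\pi'}$ is the Teichm\"uller lift of
$\bar\chi^{w+1}\det\bar\rho$.
\end{enumerate}
\end{thm}

\begin{cor}[Mazur principle]\label{corA}
Under A-1) and A-2), if $\bar\rho$ is unramified at $v$ and
$q_v\not\equiv1\bmod\ell$, then $\pi'$ can be taken unramified at $v$.
\end{cor}

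In \cite{Fu} the congruence in A-3) is misprinted as $q_v\equiv1$. The text
after the statement there says that the theorem contains corollary \ref{corA},
and that the excluded case is that of unramified $\bar\rho$ with $q_v\equiv1$.
That case is the subject of \cite{Ri} and \cite{Ra}.

\medskip
Jarvis \cite{Ja1}, \cite{Ja2} obtained such results first, with restrictions
when $g$ is even. Fujiwara's proof in general has four parts.
\begin{itemize}
\item For ramified $\bar\rho$, he proves a mod $\ell$ invariant cycle theorem on
Shimura curves with Drinfeld level structure.
\item He adjusts the determinant by means of perfect complexes.
\item He proves the Mazur principle twice: by a filtration and the Weil
conjectures on a curve split at $v$, and by $v$-adic uniformization on a curve
ramified at $v$. Both proofs use the Eichler--Shimura relation and the theorem
of Boston, Lenstra and Ribet.
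\item For even $g$, he raises the level at a new place, optimizes at $v$, and
removes the new place again.
\end{itemize}
Level lowering can now also be deduced from modularity lifting theorems
\cite{Ge}. That route needs Taylor--Wiles--Kisin patching, and it assumes that
$\bar\rho$ is irreducible over $F(\zeta_\ell)$, which is stronger than A-1).
Recent work on the Mazur principle treats modular Jacobians over $\Q$ \cite{Ha}
and congruences modulo prime powers in the residually reducible case \cite{DoT}.

\medskip
Our proof has two steps. The first is topological. On the quaternion algebra
which is split at every finite place, localized cohomology is an exact functor
of the coefficients. So a representation of the level group can be exchanged for
a congruent one (proposition \ref{prop-type}). This single fact gives the whole
ramified case and the determinant, for any $g$. In particular no level has to be
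raised.

The second step is the Mazur principle. We assume from the outset that no form
giving $\bar\rho$ is unramified at $v$. The components of the special fiber of a
suitable Shimura curve are then invisible to $\bar\rho$, for the same reason in
odd and even degree. Hence every inertia invariant class mod $\ell$ lifts to an
invariant class in characteristic zero, where Frobenius is an Atkin--Lehner
operator up to sign. Applying this to one saturated lattice of rank two shows
that $\bar\rho(\Fr_v)$ is a scalar.

The deep results we quote are the local--global compatibility for $\rho_\pi$,
its realization in the cohomology of Shimura curves, and the two classical
semistable models recalled in \ref{subsec-models}. None of them is a statement
about congruences. Outside the proofs of these results, there is no use of
Drinfeld level structures, level raising, weights, vanishing cycles, the
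description of supersingular points, the Eichler--Shimura relation or the
Boston--Lenstra--Ribet theorem.

The simplification lies in the way known ideas are combined, and their sources
are as follows. Changing the type goes back to Carayol's lemma \cite{Ca3}; see
\cite{DT}, \cite{CDT}, and \cite{Ja2} for totally real fields. The ways in which
a conductor can drop were found by Carayol \cite{Ca3} and Livn\'e \cite{Li}. The
auxiliary place is a device of Diamond and Taylor \cite{DT}; we replace the group
theory of \cite[\S4.1]{Fu} by a direct construction. Lifting invariant classes by
Zariski--Nagata purity, and using a curve ramified at $v$, are ideas of Fujiwara
\cite[\S\S3.6, 5.3]{Fu}, and his even degree argument is the closest predecessor
of section \ref{sec-mazur}. The contradiction from a scalar Frobenius is
Mazur's \cite[\S6]{Ri}.

\section{Notations}\label{sec-notation}

For a finite place $u$ we write $o_u$, $\varpi_u$, $q_u$ for the integers of
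$F_u$, a uniformizer and the order of the residue field. We write $I_u$ for the
inertia group and $\Fr_u$ for a geometric Frobenius element, which corresponds
to $\varpi_u$ in class field theory. The subgroups
$K_1(u^n)\subset K_0(u^n)\subset\GL_2(o_u)$ are the usual ones. Put
$\A^\infty=\A_F^\infty$ and $Z=(\A^\infty)^\times$. For $b\in F^\times$, let
$\sgn b$ be the sign of $\mathrm{N}_{F/\Q}(b)$.

Let $E\subset\Ql$ be a finite extension of $\Q_\ell$, enlarged whenever
necessary, with integers $\cO$ and uniformizer $\lambda$. A bar denotes
reduction mod $\lambda$.

For every $u\nmid\ell$, the Frobenius semisimple Weil--Deligne representation of
$\rho_\pi$ at $u$ is the Langlands parameter of $\pi_u$
(\cite{Ca2}, \cite{Wi}, \cite{Ta}). We use the normalization of \cite{Fu}, in
which the following hold.
\begin{itemize}
\item If $\pi_u$ is unramified, $\tr\rho_\pi(\Fr_u)$ is the eigenvalue of the
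Hecke operator $T_u$.
\item If $\pi_u=\St\otimes\xi$ is the twist of the Steinberg representation by
an unramified character, then $\rho_\pi^{I_u}$ is a line. On this line $\Fr_u$
acts by $\xi(\varpi_u)$, and on the quotient by $q_u\xi(\varpi_u)$.
\item The central character of $\pi^\circ:=\pi^\infty\otimes|\det|^{w/2}$ has
finite order and corresponds to $\chi^{w+1}\det\rho_\pi$. Its restriction to
$F^\times\subset Z$ is $\sgn^w$.
\end{itemize}

From now on $\bar\rho$, $(k,w)$, $K$ and $v$ are fixed, and A-1), A-2) are
assumed. After conjugation, $K_u\subset\GL_2(o_u)$ for all $u$. By a
\emph{lift} we mean a cuspidal representation of infinity type $(k,w)$ with
property (1) of theorem \ref{thmA}. Lifts exist by A-2).

Let $a$ and $\sw$ be the Artin and Swan conductors of $\bar\rho$ at $v$. Wild
inertia has pro-order prime to $\ell$, so reduction preserves Swan conductors.
For any lift $\pi$ we therefore have
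\begin{equation}\label{eq-cond}
\cond\pi_v=2-\dim\rho_\pi^{I_v}+\sw\ \geq\ 2-\dim\bar\rho^{I_v}+\sw=a .
\end{equation}
Recall also that $\pi_v$ has a non-zero $K_1(v^n)$-fixed vector if and only if
$\cond\pi_v\leq n$ \cite{Cas}.

\section{Preliminaries}

\subsection{An auxiliary place}

\begin{lem}\label{lem-aux}
There are infinitely many places $y$ at which every $\ell$-adic representation
reducing to $\bar\rho$ is unramified.
\end{lem}

\begin{proof}
We first find $\gamma\in G_F$ such that $\bar\chi(\gamma)$ is not an eigenvalue
of $\ad\bar\rho(\gamma)$. This means that
$\bar\chi(\gamma)\neq1,(\alpha/\beta)^{\pm1}$, where $\alpha,\beta$ are the
eigenvalues of $\bar\rho(\gamma)$. Let $G'=\ker\bar\chi$, and let $c$ be a
complex conjugation.

If $\bar\rho|_{G'}$ is irreducible, then $\bar\rho(cG')$ spans the matrix
algebra by Burnside's theorem. So some $\gamma\in cG'$ has non-zero trace, and
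then $\alpha/\beta\neq-1=\bar\chi(\gamma)$.

If $\bar\rho|_{G'}$ is reducible, let $\gamma$ generate the cyclic group
$G_F/G'$. By A-1), $\bar\chi(\gamma)\neq\pm1$. No line is stable under both $G'$
and $\gamma$. Hence $G'$ does not act by scalars, and so it has one or two
stable lines. As $\gamma$ permutes these and fixes none, it interchanges two
lines. Thus $\alpha/\beta=-1$, and $\gamma$ is as required.

By the Chebotarev theorem there are infinitely many $y\nmid\ell$ at which
$\bar\rho$ is unramified and an arithmetic Frobenius $\phi$ acts as $\gamma$ on
$\bar\rho\oplus\bar\chi$. Let $\rho:G_F\to\GL_2(\cO)$ reduce to $\bar\rho$. Then
$\rho(I_y)$ is pro-$\ell$, so each of its elements $t$ satisfies
$\rho(\phi)t\rho(\phi)^{-1}=t^{q_y}$. If $t\neq1$, write $t=1+\lambda^nA$ with
$n\geq1$ and $\bar A\neq0$. We get
$\ad\bar\rho(\gamma)\bar A=q_y\bar A=\bar\chi(\gamma)\bar A$, a contradiction.
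\end{proof}

Fix such a place $y\neq v$, of residue characteristic $p>\max(\ell,2g+1)$.
Shrinking $K_y$ does not change the set of lifts. So \emph{we assume that $K_y$
is a pro-$p$ group}.

\subsection{Shimura curves and Shimura sets}\label{subsec-shimura}
Let $Q$ be a quaternion algebra over $F$ which is split at all finite places
other than possibly $v$, and at exactly $\delta\leq1$ real places. It is a
division algebra since $g>1$. We identify $Q^\times(\A^{v,\infty})$ with
$\GL_2(\A^{v,\infty})$. Let $U\subset Q^\times(\A^\infty)$ be a compact open
subgroup, or the product of one with $Z$. Put
$$
S^Q_U=Q^\times\backslash\bigl((\C\smallsetminus\R)^\delta\times
Q^\times(\A^\infty)\bigr)/U .
$$
This is a finite set if $\delta=0$ and a compact Riemann surface if $\delta=1$.
We reserve the letter $B$ for an algebra of this kind which is also split at
$v$. It has $\delta=0$ for even $g$ and $\delta=1$ for odd $g$.

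Call $U$ \emph{neat} if its image in $\PGL_2(F_y)$ is pro-$p$. In that case the
groups $(Q^\times\cap xUx^{-1})/(F^\times\cap U)$ are torsion free. Indeed, they
embed in pro-$p$ groups. For an element of order $p$, the ratio of the
eigenvalues would be a primitive $p$-th root of unity of degree at most $2$ over
$F$, whereas $p-1>2g$. These groups are finite if $\delta=0$ and discrete in
$\PGL_2(\R)$ if $\delta=1$, so they act freely on
$(\C\smallsetminus\R)^\delta$. Consequently, for $U'$ normal in a neat $U$, the
map $S^Q_{U'}\to S^Q_U$ is an unramified Galois covering with the finite group
$U/U'(F^\times\cap U)$.

\subsection{Local systems and Hecke operators}
By a \emph{level} we mean a group $U=U_vK^v$ or $U=U_vK^vZ$, with
$U_v\subset Q_v^\times$ compact open. Levels are neat. Let $\Sigma$ consist of
$v$, the places above $\ell$, and the places where $K_u\neq\GL_2(o_u)$.

A \emph{coefficient module} is a finitely generated $\cO$-module $M$ with a
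continuous action of $U$, trivial on $F^\times\cap U$ and on $K_u$ for
$u\notin\Sigma$. The coverings above turn $M$ into a local system on $S^Q_U$,
denoted by the same letter. The algebra $\T=\cO[T_u:u\notin\Sigma]$ acts on its
cohomology. Put
$$
\m=\bigl(\lambda,\ T_u-\tr\bar\rho(\Fr_u)\ (u\notin\Sigma)\bigr),\qquad
\cH_U(M)=H^\delta(S^Q_U,M)_\m .
$$

\begin{lem}\label{lem-exact}
We have $H^i(S^Q_U,M)_\m=0$ for $i\neq\delta$. Hence $\cH_U$ is exact. If $M$ is
$\cO$-free, then so is $\cH_U(M)$, and $\cH_U(M)/\lambda=\cH_U(\bar M)$.
\end{lem}

\begin{proof}
Only the first assertion for $\delta=1$ needs proof. By d\'evissage and
Nakayama's lemma we may suppose that $\lambda M=0$. Choose a compact open
$U'\subset U$ which acts trivially on $M$ and contains $K_u$ for $u\notin\Sigma$.
By strong approximation, the reduced norm identifies $\pi_0(S^Q_{U'})$ with a
finite id\`ele class group of $F$. Global sections of $M$ are $M$-valued
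functions on this group, and $T_u$ acts on them as $1+q_u$ times translation by
$\varpi_u$. So every system of eigenvalues in $H^0$ has the form
$$
T_u\mapsto(1+q_u)\psi(\varpi_u)=\tr(\psi\oplus\psi\bar\chi^{-1})(\Fr_u)
$$
for a character $\psi$. The same is true of $H^2$. It is dual to
$H^0(S^Q_U,M^\vee)$, where the transpose of $T_u$ acts as $1+q_u$ times
translation by $\varpi_u^{-1}$. Since $\bar\rho$ is irreducible and $\ell>2$,
the theorems of Chebotarev and Brauer--Nesbitt show that no such system belongs
to $\m$.
\end{proof}

The infinity type corresponds to the representation
$$
V=\bigotimes_\iota\ \Sym^{k_\iota-2}(\cO^2)\otimes{\det}^{(w-k_\iota+2)/2}
$$
of $\prod_{u\mid\ell}\GL_2(o_u)$. We let an element $x$ of a level act on $V$ by
$|\Nrd x|^{w/2}x_\ell$. The scalar factor is $1$ on compact subgroups. It makes
$Z$ act by units, and $F^\times$ by $\sgn^w$.

Let $U$ be a compact level for which $V$ is a coefficient module. By the
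Jacquet--Langlands correspondence $\pi\mapsto\pi^Q$ \cite{JL} and by
\cite[\S2]{Ca2},
\begin{equation}\label{eq-dec}
\cH_U(V)\otimes_\cO\Ql\simeq
\begin{cases}
\ \bigoplus_\pi(\pi^{Q,\infty})^U&(\delta=0),\\
\ \bigoplus_\pi\rho_\pi\otimes(\pi^{Q,\infty})^U&(\delta=1),
\end{cases}
\end{equation}
where $\pi$ runs over the lifts which transfer to $Q^\times$. (One-dimensional
representations do not contribute, as in lemma \ref{lem-exact}.) This is
compatible with the usual adelic action, in which $x$ acts on $V\otimes E$ by
$x_\ell$. For $\delta=1$ it is also compatible with the action of $G_F$ given by
the canonical models.

\subsection{Change of type}
Here $Q=B$. A \emph{type} of a level $U$ is a smooth representation of $U/K^v$,
with finite image, on a non-zero finite free $\cO$-module.

\begin{prop}\label{prop-type}
Let $\sigma$ and $\sigma'$ be types of $U$. Suppose that every Jordan--H\"older
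factor of $\bar\sigma$ is one of $\bar\sigma'$, and that $Z\cap U$ acts on
$\sigma'$ by a character of order prime to $\ell$. If $\sigma$ embeds in
$\pi^\circ$ for some lift $\pi$, then $\Hom_U(\sigma',\pi'^\circ)\neq0$ for some
lift $\pi'$.
\end{prop}

\begin{proof}
The group $F^\times\cap U$ acts by $\sgn^w$ on $\sigma\subset\pi^\circ$. By the
two hypotheses it does so on $\sigma'$ as well. Hence $V\otimes\tau^\vee$ is a
coefficient module for $\tau=\sigma,\sigma'$. Apply \eqref{eq-dec} to a compact
level which is normal in $U$ and acts trivially on $\tau$, and take invariants
under the covering group. This gives
$$
\cH_U(V\otimes\tau^\vee)\otimes_\cO\Ql\simeq
\bigoplus_{\text{lifts }\pi'}\Hom_U(\tau,\pi'^\circ)^{\oplus2^\delta}.
$$
By lemma \ref{lem-exact}, the left side is non-zero if and only if
$\cH_U(V\otimes\bar\tau^\vee)\neq0$. By exactness, this holds if and only if
$\cH_U(V\otimes\kappa^\vee)\neq0$ for some Jordan--H\"older factor $\kappa$ of
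$\bar\tau$. The last condition passes from $\sigma$ to $\sigma'$.
\end{proof}

\section{The ramified case}

\subsection{The conductor}

\begin{prop}\label{prop-cond}
Some lift $\pi'$ satisfies $\cond\pi'_v\leq\max(1,a)$.
\end{prop}

\begin{proof}
Let $\pi$ be a lift. If $\bar\rho^{I_v}=0$, then $\cond\pi_v=a$ by
\eqref{eq-cond}. So suppose that $\bar\rho^{I_v}\neq0$. Then $n:=\max(1,a)$
equals $1+\sw$.

Let $(r,N)$ be the Langlands parameter of $\pi_v$, and let $J$ be the kernel of
$I_v\to\Z_\ell(1)$. The representations $r$ and $\rho_\pi$ agree on $J$. Since
$J$ has pro-order prime to $\ell$ and $\bar\rho^J\neq0$, the subrepresentation
$r^J$ of $r$ is non-zero. Inertia acts on it tamely, through a finite
$\ell$-group.

Suppose first that $r$ is reducible, hence a sum of two characters. Let $\mu$ be
one of them which is trivial on $J$. The nilpotent operator $N$ preserves the
non-zero space $(r\otimes\mu^{-1})^{I_v}$, so it kills a non-zero vector there.
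Therefore $\cond(\pi_v\otimes\mu^{-1})\leq1+\sw=n$. In other words, $\pi_v$
contains the character $\mu\circ\det$ of $K_1(v^n)$. This character has
$\ell$-power order, so its reduction is trivial. Apply proposition
\ref{prop-type} with
$$
U=K_1(v^n)K^v,\qquad\sigma=\mu\circ\det,\qquad\sigma'=1 .
$$

Suppose next that $r$ is irreducible, and write $q=q_v$. Then $r=r^J$ is tame,
so $n=1$. Moreover $r|_{I_v}=\theta\oplus\theta^q$ for a character
$\theta\neq\theta^q$ of $\F_{q^2}^\times$ of $\ell$-power order. Thus $\pi_v$ is
supercuspidal of depth zero, and its restriction to $\GL_2(o_v)$ contains the
cuspidal representation $\Theta$ of $\GL_2(\F_q)$ attached to $\theta$
\cite[\S\S19, 34]{BH}. Now $\theta$ is trivial on elements of order prime to
$\ell$. On such elements the character table \cite[\S6.4]{BH} gives
$$
\begin{array}{c|cccc}
&\text{central}&\text{not semisimple}&\text{split regular}&\text{elliptic}\\
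\hline
\Theta&q-1&-1&0&-2\\
\cO[\mathbb{P}^1(\F_q)]&q+1&1&2&0
\end{array}
$$
The rows differ by $2$. So the reduction of $\cO[\mathbb{P}^1(\F_q)]$ has the
Jordan--H\"older factors of $\bar\Theta$, together with two trivial ones. Apply
proposition \ref{prop-type} with
$$
U=\GL_2(o_v)K^v,\qquad\sigma=\text{a lattice in }\Theta,\qquad
\sigma'=\cO[\mathbb{P}^1(\F_q)] .
$$
By Frobenius reciprocity, the resulting lift has a non-zero $K_0(v)$-fixed
vector.
\end{proof}

\subsection{The determinant}

\begin{prop}\label{prop-det}
For every lift $\pi$ there is a lift $\pi'$ with
$\cond\pi'_v\leq\cond\pi_v$ which has property (3) of theorem \ref{thmA}.
\end{prop}

\begin{proof}
Let $n=\cond\pi_v$, and take a non-zero vector of $\pi^\circ$ fixed by
$K_1(v^n)K^v$. The level $U=K_1(v^n)K^vZ$ acts on it by a character $\sigma$ of
finite order. Apply proposition \ref{prop-type}, with $\sigma'$ the
Teichm\"uller lift of $\bar\sigma$. We obtain a lift $\pi'$ with a non-zero
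$K_1(v^n)$-fixed vector, such that $\chi^{w+1}\det\rho_{\pi'}$ has order prime
to $\ell$. Such a character is the Teichm\"uller lift of its reduction.
\end{proof}

\section{Mazur principle}\label{sec-mazur}

This section is devoted to the following statement.

\begin{prop}\label{prop-mazur}
Suppose that $\bar\rho$ is unramified at $v$, and that some lift $\pi$ has
$\pi_v=\St\otimes\xi$ with $\xi$ unramified. If no lift is unramified at $v$,
then $\bar\rho(\Fr_v)$ is a scalar and $q_v\equiv1\bmod\ell$.
\end{prop}

\subsection{Arithmetic models}\label{subsec-models}
We choose an algebra $D$ as in \ref{subsec-shimura} with $\delta=1$, a compact
open subgroup $U_v\subset D_v^\times$, an element $\Pi\in D_v^\times$
normalizing $U_v$, and a sign $\varepsilon$.
\begin{itemize}
\item For odd $g$: $D=B$, $U_v=K_0(v)$,
$\Pi=\left(\begin{smallmatrix}0&1\\ \varpi_v&0\end{smallmatrix}\right)$, and
$\varepsilon=-1$.
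\item For even $g$: $D$ is ramified at $v$, $U_v$ is the unit group of the
maximal order of $D_v$, $\Pi$ is a uniformizer of $D_v$, and $\varepsilon=1$.
\end{itemize}
For a neat compact open subgroup $C\subset\GL_2(\A^{v,\infty})$, put
$$
X_C=S^D_{U_vC},\qquad Y_C=S^B_{\GL_2(o_v)C}.
$$
We regard Shimura curves as curves over $F$ through their canonical models. Let
$R$ be the completion of the maximal unramified extension of $o_v$.

We quote the following results. For sufficiently small $C$, the curve $X_C$ has
a regular flat projective model $\cX_C$ over $R$ with reduced special fiber.
These models form a tower with finite \'etale transition maps, and the action of
$\GL_2(\A^{v,\infty})$ extends to it. They have the following descriptions,
compatibly with this action.
\begin{itemize}
\item \emph{Odd $g$} (Carayol \cite{Ca1}, Jarvis \cite[\S\S8--10]{Ja1}). The
curve $Y_C$ has a smooth projective model $\cY_C$, and $X_C\to Y_C$ extends to a
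finite map $\cX_C\to\cY_C$. The special fiber of $\cX_C$ consists of two copies
of that of $\cY_C$, crossing at finitely many points. The map has degree $1$ on
one copy and $q_v$ on the other.
\item \emph{Even $g$} (the Cerednik--Drinfeld uniformization;
\cite[\S5]{Va}, \cite{BZ}). The completion of $\cX_C$ along its special fiber is
$$
B^\times\backslash\bigl(\widehat\Omega\times\Z\times
\GL_2(\A^{v,\infty})/C\bigr).
$$
Here $\widehat\Omega$ is the formal upper half plane of $F_v$, taken over $R$.
Its special fiber is a union of projective lines whose dual graph is the tree of
$\PGL_2(F_v)$. The group $B^\times\subset\GL_2(F_v)$ acts on $\widehat\Omega$
through $\PGL_2(F_v)$, and on $\Z$ by translation through $\ord_v\det$.
\end{itemize}
We use these descriptions only through a consequence which does not depend on
the parity of $g$.

\begin{lem}\label{lem-model}
The tower $(\cX_C)$ extends to all neat $C$, with regular flat projective models,
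reduced special fibers and finite \'etale transition maps. The set of
irreducible components of the special fiber of $\cX_C$ is
$\pi_0(Y_C)\times\{0,1\}$, compatibly with the transition maps and with
$\GL_2(\A^{v,\infty})$.
\end{lem}

\begin{proof}
Let $C$ be sufficiently small. For odd $g$, the assertion on components holds
because $\cY_C$ is smooth and proper. For even $g$, the group $\GL_2(F_v)$ has
two orbits on $\{\text{vertices}\}\times\Z$, each isomorphic to
$\GL_2(F_v)/\GL_2(o_v)$. This gives the two copies of $Y_C$.

For any neat $C$, take a sufficiently small open normal subgroup $C'$, and let
$\Delta$ be the group of the covering $X_{C'}\to X_C$. It suffices to check that
$\Delta$ acts freely on the special fiber of $\cX_{C'}$, since all assertions
then pass to $\cX_C:=\cX_{C'}/\Delta$.

For odd $g$, we may check this on $\cY_{C'}$, as $\Delta$ is also the group of
$Y_{C'}\to Y_C$. Suppose that a non-trivial element preserves a connected
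component of $\cY_{C'}$. It has no fixed point on the generic fiber of that
component, so its Lefschetz number is zero on both fibers. The genus is at least
$2$, so it is not the identity on the special fiber. Hence it has no fixed point
there.

For even $g$, suppose that $c\in C$ fixes the point represented by $(z,n,xC')$.
Then some $b\in B^\times$ satisfies $bz=z$, $\ord_v\det b=0$ and $bxC'=xcC'$.
Such a $b$ preserves a vertex or an edge of the tree and cannot reverse an edge.
So it fixes a vertex, and lies in a conjugate of the neat group $\GL_2(o_v)C$.
Since $B$ is definite, $b\in F^\times$ by \ref{subsec-shimura}. Thus $c$ is
trivial in $\Delta$.
\end{proof}

\subsection{Invariant cycles}
Assume the hypotheses of proposition \ref{prop-mazur}, including that no lift is
unramified at $v$. We omit the subscript $C$ when $C=K^v$. The group
$F^\times\cap o_v^\times K^v$ fixes a non-zero vector of $\pi^\circ$, so
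$\sgn^w$ is trivial on it. Hence $V$ is a coefficient module for both $X$ and
$Y$. By the \'etale coverings of lemma \ref{lem-model}, it defines a lisse sheaf
on $\cX$. Put
$$
H=H^1(X_{\overline F},V)_\m .
$$
By lemma \ref{lem-exact}, $H$ is $\cO$-free and
$\bar H=H^1(X_{\overline F},\bar V)_\m$.

\begin{lem}\label{lem-inv}
The reduction map $H^{I_v}\to\bar H^{I_v}$ is surjective.
\end{lem}

\begin{proof}
The operators $T_u$ are given by finite \'etale correspondences on $\cX$, so all
the maps below are $\T$-linear. We ignore Tate twists.

Let $W_C$ be the normalization of the special fiber of $\cX_C$. A section of
$\bar V$ on $W$ is a locally constant $K^v$-equivariant function from
$\varprojlim\pi_0(W_C)$ to $\bar V$, and Hecke operators act by sums of
translates. Sections on $Y$ have the same description. Lemma \ref{lem-model}
thus gives the first of the $\T$-linear isomorphisms
$$
H^0(W,\bar V)\simeq H^0(Y,\bar V)^{\oplus2},\qquad
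H^2(W,\bar V)\simeq H^{2\dim Y}(Y,\bar V)^{\oplus2},
$$
where $Y$ is taken over $\C$. The second follows by Poincar\'e duality from the
same statement for $\bar V^\vee$ and the transposed correspondences. As no lift
is unramified at $v$, \eqref{eq-dec} and lemma \ref{lem-exact} show that
$H^i(Y,\bar V)_\m=0$ for every $i$. Therefore
\begin{equation}\label{eq-vanish}
H^0(W,\bar V)_\m=H^2(W,\bar V)_\m=0 .
\end{equation}

Let $\eta$ be the generic point of $\operatorname{Spec}R$. The composite
$$
H^1(\cX,V)\xrightarrow{\ f_1\ }H^1(\cX,\bar V)
\xrightarrow{\ f_2\ }H^1(\cX_\eta,\bar V)
\xrightarrow{\ f_3\ }H^1(\cX_{\bar\eta},\bar V)^{I_v}
$$
factors through $H^1(\cX_{\bar\eta},V)^{I_v}$. So it suffices to show that each
$f_i$ is surjective after localization at $\m$.

The cokernel of $f_1$ embeds in $H^2(\cX,V)$. By proper base change this is a
finitely generated $\cO$-module, and
$$
H^2(\cX,V)/\lambda\ \subset\ H^2(\cX,\bar V)=H^2(W,\bar V),
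$$
because $W$ differs from the special fiber only at finitely many points. By
\eqref{eq-vanish} and Nakayama's lemma, $H^2(\cX,V)_\m=0$.

For $f_2$, remove from $\cX$ the finitely many singular points of the special
fiber. The result $\cX'$ is smooth over $R$. Since $\cX$ is regular of dimension
two, Zariski--Nagata purity \cite[X.3]{SGA} says that $\cX$ and $\cX'$ have the
same finite \'etale coverings. So $H^1(\cX,\bar V)=H^1(\cX',\bar V)$. The Gysin
sequence for the special fiber $\cX'_s$ reads
$$
H^1(\cX',\bar V)\to H^1(\cX_\eta,\bar V)\to H^0(\cX'_s,\bar V).
$$
As $\cX'_s$ is a dense open subset of the smooth curve $W$, the last term is
$H^0(W,\bar V)$. It vanishes at $\m$ by \eqref{eq-vanish}.

Finally, $f_3$ is surjective by the Hochschild--Serre spectral sequence, since
$I_v$ has $\ell$-cohomological dimension one.
\end{proof}

\subsection{Proof of proposition \ref{prop-mazur}}
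Consider a lift $\pi'$ which contributes to the decomposition \eqref{eq-dec} of
$H\otimes\Ql$. Its transfer to $D^\times$ has a non-zero $U_v$-fixed vector, and
$\pi'_v$ is ramified. So $\pi'_v=\St\otimes\xi'$ with $\xi'$ unramified. The
$U_v$-fixed space at $v$ is the Iwahori fixed line of $\St\otimes\xi'$ for odd
$g$, and the character $\xi'\circ\Nrd$ for even $g$. In both cases
$\varepsilon\Pi$ acts on it by $\xi'(\varpi_v)$. This is also the eigenvalue of
$\Fr_v$ on the line $\rho_{\pi'}^{I_v}$. Since $H$ is torsion free, we get
$\Fr_v=\varepsilon\Pi$ on $H^{I_v}$. By lemma \ref{lem-inv},
\begin{equation}\label{eq-frob}
\Fr_v=\varepsilon\Pi\quad\text{on }\bar H^{I_v}.
\end{equation}

The given lift $\pi$ contributes to $H$. Choose a copy of $\rho_\pi$ in the
$\pi$-part of $H\otimes E$, and let $L$ be its intersection with $H$. Then
$\varepsilon\Pi$ acts on $L$ by the scalar $\xi(\varpi_v)$. As $H/L$ is torsion
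free, $\bar L\simeq\bar\rho$ embeds in $\bar H$. It lies in $\bar H^{I_v}$
because $\bar\rho$ is unramified at $v$. By \eqref{eq-frob}, $\bar\rho(\Fr_v)$
is the scalar $\xi(\varpi_v)\bmod\lambda$. But $q_v\xi(\varpi_v)$ is an
eigenvalue of $\rho_\pi(\Fr_v)$. Hence $q_v\equiv1\bmod\ell$. \qed

\section{Proof of theorem A}

Propositions \ref{prop-cond} and \ref{prop-det} give a lift $\pi'$ which has
property (3) and satisfies $\cond\pi'_v\leq\max(1,a)$. By \eqref{eq-cond} it
also has property (2), unless $a=0$ and $\cond\pi'_v=1$.

In that case $\bar\rho$ is unramified at $v$, so $q_v\not\equiv1\bmod\ell$ by
A-3). By (3), the central character of $\pi'_v$ is unramified. Having conductor
one, $\pi'_v$ is then an unramified twist of the Steinberg representation. By
proposition \ref{prop-mazur}, some lift is unramified at $v$. Applying
proposition \ref{prop-det} to it, we obtain a lift with properties (2) and (3).
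\qed

\begin{rem}
The proof also covers the case where $q_v\equiv1\bmod\ell$ and $\bar\rho$ is
unramified at $v$ with non-scalar Frobenius. This form of the Mazur principle is
known over $\Q$; compare \cite{Bu}.
\end{rem}

\end{document}
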